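\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{conv}[lem]{Convention}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\DD{\mathbb{D}}
\def\Af{\mathbb{A}}
\def\cx{\mathcal{X}}
\def\co{\mathcal{O}}
\def\cd{\mathcal{D}}
\def\cv{\mathcal{V}}
\def\ci{\mathcal{I}}
\def\gr{\mathrm{Gr}}
\def\can{\mathtt{can}}
\def\var{\mathtt{Var}}
\def\spe{\mathtt{sp}}
\def\van{\mathrm{van}}
\def\lm{\mathrm{lim}}
\def\pha{\mathrm{ph}}
\def\un{\mathrm{u}}
\def\nun{\mathrm{nu}}
\def\sfm{\sigma_f^{\mathrm{min}}}
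\def\NP{\mathsf{P}}

\begin{document}

\title[Degenerations with $k$-log-canonical fibers]{Degenerations with $k$-log-canonical fibers:\\ a short proof of a theorem of Kerr and Laza}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Laza characterized isolated $k$-log-canonical hypersurface singularities by their spectrum, and showed that a $k$-log-canonical fiber determines the first $k+1$ Hodge-graded pieces of the limiting mixed Hodge structure. We give a short proof of their theorem, including the non-isolated case, the $k$-rational refinement and both families of examples. The method is to invert $f-t$ or $f+vt$ instead of $f$, and then set $t=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The milder the singularities of the special fiber of a degeneration, the more of the limiting mixed Hodge structure (MHS) can be read off from that fiber. The central general result of Kerr and Laza's paper \cite{KL2}, its Theorem~2, makes this precise when mildness is measured by the Hodge ideals of Musta\c{t}\u{a} and Popa \cite{MP19}. Its hypothesis concerns the \emph{complement} of the fiber $\{f=0\}$, while its conclusion concerns the \emph{nearby fibers}. We connect the two through the complement of the graph $\{f=t\}$. Rational functions with poles on the graph specialize at $t=0$ to those with poles on the fiber, and their vanishing cycles in $t$ are the vanishing cycles of $f$. Since the graph is smooth, each step of their Hodge filtration is a line bundle. The comparison then comes down to the fact that a function equal to $1$ on $\{t=0\}$ is invertible nearby.

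\begin{conv}
We use left $\cd$-modules, and denote a mixed Hodge module (MHM) and its filtered $\cd$-module by the same letter. The filtration on $\co$ jumps at $0$, and $F_p(M(-1))=F_{p+1}M$. Superscripts $\un$ and $\nun$ denote the unipotent and non-unipotent parts for monodromy. The functors $\psi$ and $\phi$ are shifted so as to preserve perversity.
\end{conv}

\subsection*{Set-up and statement of results}
Let $f$ be a regular function on a smooth complex variety $X$ of dimension $n+1$, with reduced zero divisor $X_0$. The Hodge ideals are defined by
\[
F_p\,\co_X[f^{-1}]=\ci_p\cdot f^{-p-1}.
\]
One calls $X_0$ (or $f$) \emph{$k$-log-canonical}, or \emph{$k$-lc}, at $x$ if $\ci_0,\ldots,\ci_k$ are trivial at $x$. For $k=0$ this is log-canonicity of the pair $(X,X_0)$ \cite[\S10]{MP19}; as in \cite[\S4]{KL2}, we then call the singularity log-canonical.

Put $\Psi:=\psi_f\QQ_X[n+1]$ and $\Phi:=\phi_f\QQ_X[n+1]$; the latter is supported on $\mathrm{sing}(X_0)$. At an isolated singular point $x$, the stalk of $\Phi$ is the vanishing cohomology $V_f$. Write $V_{f,\lambda}$, for $0\le\lambda<1$, for its generalized $e^{2\pi i\lambda}$-eigenspace under monodromy. The \emph{spectral minimum} is
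\[
\sfm:=\min\{p+\lambda\mid \gr_F^pV_{f,\lambda}\neq0\}.
\]
Thus $\sfm\ge k+1$ means that $\gr_F^pV_f=0$ for $p\le k$, and $\sfm>k+1$ means that $\gr_F^{k+1}V_f^{\un}=0$ as well.

A \emph{degeneration} will be a projective morphism $f\colon\cx\to\Delta$ from an $(n+1)$-dimensional manifold to a small disk, admitting an extension to a projective morphism of quasi-projective varieties. We take for $X$ a smooth Zariski neighborhood of $X_0$ in the extension, and use an algebraic parameter on the base. Then $H^m_{\lm}:=\HH^{m-n}(X_0,\Psi)$ and $H^m_{\van}:=\HH^{m-n}(X_0,\Phi)$.

\begin{thmx}[{\cite[Thm.~2]{KL2}; cf. \S\S\ref{S2}--\ref{S3}}]\label{tA}
Let $k\ge0$ be an integer.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
\item An isolated hypersurface singularity is $k$-lc if and only if $\sfm\ge k+1$. Moreover, the following singularities are $k$-lc:
\begin{enumerate}[label=\textup{(\alph*)}]
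\item the suspension $f+y_1^2+\cdots+y_{2k}^2$ of a log-canonical singularity $f$;
\item a Newton-nondegenerate singularity whose Newton polyhedron contains the point $(\frac1{k+1},\ldots,\frac1{k+1})$.
\end{enumerate}
\item Suppose that the special fiber of a degeneration is $k$-lc, with singular locus of any dimension. Then $\spe\colon\gr_F^pH^m(X_0)\to\gr_F^pH^m_{\lm}$ is bijective for all $p\le k$ and all $m$.
\item Suppose that the special fiber has only isolated singularities, each with $\sfm>k+1$. Then in addition $\gr_F^pW_{n-1}H^n(X_0)=0$ for all $p\le k$.
\end{enumerate}
\end{thmx}

\noindent In (a) and (b) we do not need the singularity to be isolated, nor the polyhedron to be convenient or simple. The same construction gives a one-paragraph proof of a second result from the introduction of \cite{KL2}, on the phantom cohomology $H^{n+1}_{\pha}:=\ker\{\spe\colon H^{n+1}(X_0)\to H^{n+1}_{\lm}\}$.

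\begin{thmx}[{\cite[Thm.~3]{KL2}; cf. \S\ref{S4}}]\label{tB}
Suppose that the special fiber of a degeneration has exactly one singular point $x$, that $x$ is log-canonical, and that some $\omega\in H^0(\cx,K_{\cx})$ is nonzero at $x$. Then $h^{1,n}(H^{n+1}_{\pha})=0$.
\end{thmx}

\begin{rem}[\emph{Earlier proofs}]
In \cite{KL2}, the equivalence in (i) is obtained by quoting M.~Saito's criterion for $k$-log-canonicity \cite[Cor.~2]{Sa16} and identifying $\sfm$ with the minimal exponent of the $b$-function. Statement (a) comes from the Sebastiani--Thom formula, and (b) from a toric semistable reduction and Danilov's formulas for Hodge numbers. The non-isolated case of (ii) is proved in \cite[Thm.~1.6]{KL3}, starting from Saito's criterion, by decomposing $\gr^W\Phi$ into intersection complexes and slicing along each stratum. Friedman and Laza \cite{FL} obtain the equality of Hodge numbers in (ii), in greater generality, from the theory of higher Du Bois singularities.

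The shortest earlier route known to us stays within \cite{Sa16}. There one writes out the Hodge filtration on the graph direct image of $\co_X[f^{-1}]$ and inverts the action of $t$ explicitly. This identifies the Hodge ideals, modulo $f$, with the microlocal $V$-filtration, which in turn computes the lowest Hodge piece of $\Phi$ (see also \cite[\S2]{Pa}). Musta\c{t}\u{a}--Popa \cite[Thm.~A]{MP20} and Davis--Yang \cite{DY} compute all Hodge ideals, also for $\QQ$-divisors, from the $V$-filtration by way of Malgrange's module $\co_X[f^{-1}][s]f^s$. Here the comparison is Corollary~\ref{c-unit}, which involves no computation with operators, and the lemma behind it also gives (a). We use neither microlocalization, $f^s$, $b$-functions, stratifications, the Sebastiani--Thom formula, nor Hodge numbers of toric hypersurfaces. Like the earlier proofs, ours relies on the general formalism of MHMs.
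\end{rem}

\begin{rem}[\emph{Sources of the ideas}]
The base-change argument in Lemma~\ref{l-main} is Saito's: he uses it in \cite[Appendix~A.1]{Sa16} to reprove the restriction theorem for Hodge ideals. Corollary~\ref{c-unit} is a form of inversion of adjunction. Proposition~\ref{p-graph} is equivalent to Saito's criterion, and Proposition~\ref{p-susp} also follows from that criterion and \cite{Sa94}. What we contribute is the observation that both propositions follow at once from the restriction argument, applied to $f-t$ and to $f+vt$. The proof of (b) combines Varchenko's toric resolution \cite{Va} with the easy inclusion in the birational transformation rule of \cite[\S18]{MP19}; related bounds from log resolutions appear in \cite{MP20}. The passage from vanishing cohomology to (ii) and (iii) follows \cite[Cor.~4.2]{KL2}, and duality is suggested for a similar purpose in the proof of \cite[Thm.~1.6]{KL3}.
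\end{rem}

\subsection*{Structure of the paper}
In \S\ref{S1} we describe what happens to the Hodge filtration on $\co[g^{-1}]$ when a coordinate $t$ is set to zero. Taking $g=f-t$ in \S\ref{S2} proves Theorem~\ref{tA} apart from (a) and (b), which are treated in \S\ref{S3}. Theorem~\ref{tB} is proved in \S\ref{S4}; it is not needed for Theorem~\ref{tA}.

\subsection*{Synopsis of the background}
Morphisms of MHMs are strict for $F$. Besides this and the definition of direct images, we use the following standard facts, in which $Z$ is a smooth connected variety of dimension $d$.

\begin{enumerate}[label=\textbf{(H\arabic*)},ref=(H\arabic*),leftmargin=1.2cm,itemsep=4pt]
\item\label{Hloc} \emph{Localization} \cite[\S\S6--9]{MP19}. Let $D\subset Z$ be an effective divisor and $j$ the inclusion of its complement. Then $\co_Z(*D)$ underlies $j_*\QQ[d]$, compatibly with pullback to $Z\times\Af^1$, and $F_p\co_Z(*D)\subset\co_Z((p+1)D)$. If $D$ is reduced with simple normal crossings, then $F_p\co_Z(*D)=F_p\cd_Z\cdot\co_Z(D)$. In particular, the inclusion is an equality for $D$ smooth and $p\ge0$.

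\item\label{HV} \emph{The $V$-filtration} \cite[3.1.1, 3.2.1, \S5.1]{Sa88}. A MHM $M$ on $Z\times\Af^1_t$ has an exhaustive, decreasing filtration $\cv^\alpha M$ by $\co$-submodules stable under $\cd_Z$, discretely indexed by $\QQ$. One has $t\cv^\alpha\subset\cv^{\alpha+1}$ and $\partial_t\cv^\alpha\subset\cv^{\alpha-1}$, and $\partial_tt-\alpha$ is nilpotent on $\gr_{\cv}^\alpha$; for instance, $\cv^1\co=\co$. Writing $F_p\cv^\alpha:=F_p\cap\cv^\alpha$, we have
\begin{align}
t\,F_p\cv^\alpha M&=F_p\cv^{\alpha+1}M&&(\alpha>0),\label{e-t}\\
\partial_t\,F_p\gr_{\cv}^\alpha M&=F_{p+1}\gr_{\cv}^{\alpha-1}M&&(\alpha<1).\label{e-dt}
\end{align}
The exact functors $\psi_t$ and $\phi_t$ are given by
\begin{equation}\label{e-phi}
\begin{gathered}
F_p\psi^{\un}_tM=F_p\gr_{\cv}^1M,\qquad F_p\phi^{\un}_tM=F_{p+1}\gr_{\cv}^0M,\\
F_p\psi^{\nun}_tM=F_p\phi^{\nun}_tM=\textstyle\bigoplus_{0<\alpha<1}F_p\gr_{\cv}^\alpha M.
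\end{gathered}
\end{equation}
The morphisms $\can\colon\psi_t^{\un}\to\phi_t^{\un}$ and $\var\colon\phi_t^{\un}\to\psi_t^{\un}(-1)$ are induced, up to sign, by $\partial_t$ and $t$. By definition, $\psi_f=\psi_t\gamma_*$ and $\phi_f=\phi_t\gamma_*$, where $\gamma$ is the graph embedding of $f$.

\item\label{Hres} \emph{Restriction} \cite[2.24, (4.4.3)]{Sa90}. Let $i$ be the inclusion of $\{t=0\}$. Then $i^!M$ is represented by the complex $\var\colon\phi_t^{\un}M\to\psi_t^{\un}M(-1)$ in degrees $0,1$. For an open embedding $j$, base change gives $i^!j_*=j'_*i'^!$, where primes denote the pulled-back maps.

\item\label{HDR} \emph{Cohomology} \cite[\S2.3]{Sa88}, \cite[2.14]{Sa90}. If $M$ is a MHM on $Z$ with projective support, then $F^p\HH^*(Z,M)$ is the image of the hypercohomology of the subcomplex
\[
F_{-p}M\to\Omega_Z^1\otimes F_{1-p}M\to\cdots\to\Omega^d_Z\otimes F_{d-p}M
\]
of the de Rham complex, placed in degrees $-d,\ldots,0$. So $F_aM=0$ implies $F^{d-a}\HH^*(Z,M)=0$. If $M$ is supported at a point, with stalk $H$, the converse holds too, since in local coordinates $F_aM=\bigoplus_\nu F^{d-a+|\nu|}H\otimes\partial^\nu$.

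\item\label{Hdual} \emph{Duality} \cite[2.6]{Sa90}. We have $\DD\Phi^{\un}\cong\Phi^{\un}(n+1)$ and $\DD\Phi^{\nun}\cong\Phi^{\nun}(n)$, and $\DD$ commutes with projective direct images.

\item\label{Hlim} \emph{The limiting MHS} \cite[Ch.~11]{PS}, \cite[2.14, 2.24]{Sa90}. A degeneration gives a monodromy-equivariant exact sequence of MHSs
\[
\cdots\to H^{m-1}_{\van}\to H^m(X_0)\overset{\spe}{\to}H^m_{\lm}\overset{\can}{\to}H^m_{\van}\to\cdots,
\]
with trivial action on $H^m(X_0)$. The logarithm $N$ of the unipotent part of monodromy is a $(-1,-1)$-morphism, and the weight filtration on $H^m_{\lm}$ is its monodromy filtration centered at $m$. In particular, $W_{m-1}H^m_{\lm}\subset\mathrm{im}(N)$.
\end{enumerate}

\section{Setting $t=0$}\label{S1}

Let $g$ be a regular function on $Z\times\Af^1_t$ whose restriction $f$ to $Z=Z\times\{0\}$ is not identically zero. Put $M:=\co_{Z\times\Af^1}[g^{-1}]$, and let
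\[
\rho\colon M\to\co_Z[f^{-1}]
\]
be the $\cd_Z$-linear map that sets $t=0$. All sheaves are considered along $Z$.

\begin{lem}\label{l-main}
For every $k$, the following sequence is exact:
\[
0\to F_k\cv^0M\overset{t}{\longrightarrow}F_k\cv^1M\overset{\rho}{\longrightarrow}F_k\co_Z[f^{-1}]\to0.
\]
\end{lem}

\begin{proof}
Let $j$ be the inclusion of $\{g\ne0\}$. Base change gives
\[
i^!M=j'_*i'^!\QQ[d+1]=\bigl(j'_*\QQ[d]\bigr)(-1)[-1].
\]
Compare this with the complex in \ref{Hres} and cancel the twists. We find that
\[
C:=\mathrm{coker}\{t\colon\gr_{\cv}^0M\to\gr_{\cv}^1M\},
\]
with the quotient filtration, is isomorphic to $\co_Z[f^{-1}]$ as a filtered $\cd_Z$-module.

By \eqref{e-t} we have $C=\cv^1M/t\cv^0M$, so $\rho$ also induces a map $C\to\co_Z[f^{-1}]$. This map is nonzero, because $\cv^1M=M=\co$ wherever $f\neq0$. A $\cd_Z$-linear endomorphism of $\co_Z[f^{-1}]$ sends $1$ to a constant, and is therefore a scalar. Hence $\rho$ itself induces a filtered isomorphism, and $\rho(F_k\cv^1M)=F_k\co_Z[f^{-1}]$.

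Suppose $m\in F_k\cv^1M$ and $\rho(m)=0$. Then the class of $m$ in $\gr^1_{\cv}M$ is in the image of $\var$. By strictness, $m\in tF_k\cv^0M+F_k\cv^{>1}M$, and this equals $tF_k\cv^0M$ by \eqref{e-t}. Finally, $t$ is injective on $M$ and $\rho\circ t=0$.
\end{proof}

\begin{cor}\label{c-unit}
At any point of $Z$,
\[
f^{-k-1}\in F_k\co_Z[f^{-1}]\iff g^{-k-1}\in F_k\cv^1M.
\]
\end{cor}

\begin{proof}
For ``$\Leftarrow$'', apply $\rho$. For ``$\Rightarrow$'', lift $f^{-k-1}$ to $F_k\cv^1M$. By \ref{Hloc}, the lift is $hg^{-k-1}$ with $h$ regular. Since $h|_{t=0}=1$, the function $h$ is a unit.
\end{proof}

\section{The graph: Hodge ideals and vanishing cohomology}\label{S2}

We now take $Z=X$ and $g=f-t$. The divisor of $g$ is the graph of $f$, which is smooth, so that
\begin{equation}\label{e-line}
F_pM=\co\cdot g^{-p-1}\qquad(p\ge0).
\end{equation}
The residue along the graph gives an exact sequence of MHMs
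\[
0\to\QQ_{X\times\Af^1}[n+2]\to M\to\gamma_*\QQ_X[n+1](-1)\to0.
\]
As $\phi_t$ kills the first term, $\phi_tM=\Phi(-1)$. By \eqref{e-phi}, this says that
\begin{equation}\label{e-id}
F_k\gr_{\cv}^0M=F_k\Phi^{\un},\qquad
\textstyle\bigoplus_{0<\alpha<1}F_k\gr_{\cv}^\alpha M=F_{k+1}\Phi^{\nun}.
\end{equation}

\begin{prop}\label{p-graph}
At any point of $X_0$,
\[
X_0\text{ is $k$-lc}\iff\ci_k\text{ is trivial}\iff F_k\Phi^{\un}=0\text{ and }F_{k+1}\Phi^{\nun}=0.
\]
\end{prop}

\begin{proof}
By Corollary~\ref{c-unit} and \eqref{e-line}, $\ci_p$ is trivial if and only if $F_pM\subset\cv^1M$. Since $F$ is increasing, this gives the first equivalence. As $\cv$ is exhaustive and discrete, $F_kM\subset\cv^1M$ means that $F_k\gr_{\cv}^\alpha M=0$ for all $\alpha<1$. By \eqref{e-dt} it is enough to test $0\le\alpha<1$. Now use \eqref{e-id}.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{tA}\textup{(i)}, and of \textup{(ii)}]
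Let $S$ be the given isolated singular point in case (i), and $S=\mathrm{sing}(X_0)$ in case (ii). In both cases $S$ is projective, and is open and closed in $\mathrm{sing}(X_0)$. Put $H^j:=\HH^j(S,\Phi)$. Then
\begin{align*}
X_0\text{ is $k$-lc along }S
&\iff F_k\Phi^{\un}=0\text{ and }F_{k+1}\Phi^{\nun}=0\text{ along }S\\
&\implies F^{n+1-k}(H^j)^{\un}=0\text{ and }F^{n-k}(H^j)^{\nun}=0\text{ for all }j\\
&\iff \gr_F^pH^j=0\text{ for all $p\le k$ and all }j.
\end{align*}
The first line is Proposition~\ref{p-graph}, and the second is \ref{HDR} with $d=n+1$. The third holds because, by \ref{Hdual}, $\gr_F^p(H^j)^{\un}$ is dual to $\gr_F^{n+1-p}(H^{-j})^{\un}$, and $\gr_F^p(H^j)^{\nun}$ is dual to $\gr_F^{n-p}(H^{-j})^{\nun}$.

In case (i), the middle implication is reversible by \ref{HDR}. The only nonzero group is $H^0=V_f$, so the last line says that $\sfm\ge k+1$. In case (ii), the last line says that $\gr_F^pH^*_{\van}=0$ for $p\le k$. Applying the exact functor $\gr_F^p$ to \ref{Hlim} gives the assertion.
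\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}\textup{(iii)}]
We use the Deligne bigrading. Let $\xi\in H^n(X_0)^{p,q}$ with $p\le k$ and $p+q<n$. By \ref{Hlim}, $\spe(\xi)=N\eta$ for some $\eta\in(H^n_{\lm})^{\un}$ of type $(p+1,q+1)$. The hypothesis on the spectra gives $\gr_F^{p+1}(H^n_{\van})^{\un}=0$, so $\can(\eta)=0$. Hence $\eta$ comes from $H^n(X_0)$, and $\spe(\xi)=N\eta=0$. But $X_0$ is $k$-lc by (i), so $\xi=0$ by (ii).
\end{proof}

\section{Two sources of $k$-log-canonical singularities}\label{S3}

By Proposition~\ref{p-graph}, to show that $f$ is $k$-lc we need only place the single function $f^{-k-1}$ in $F_k$. For the singularities in (a) and (b) this can be done by differentiating, without computing a spectrum.

\subsection{Suspensions}
A linear change of variables turns $y_1^2+y_2^2$ into $vt$. So statement (a) follows from $k$ applications of the next result.

\begin{prop}\label{p-susp}
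If $f$ is $k$-lc at $x$, then $f+vt$ is $(k+1)$-lc at $(x,0,0)\in X\times\Af^2_{v,t}$.
\end{prop}

\begin{proof}
Apply \S\ref{S1} to $Z=X\times\Af^1_v$ and $g=f+vt$. The restriction of $g$ to $Z$ is the pullback of $f$, so Corollary~\ref{c-unit} gives $g^{-k-1}\in F_k\cv^1M$. Therefore
\[
t\,g^{-k-2}=-\tfrac1{k+1}\,\partial_v(g^{-k-1})\in F_{k+1}\cv^1M.
\]
This element is killed by $\rho$, so $g^{-k-2}\in F_{k+1}M$ by Lemma~\ref{l-main}.
\end{proof}

\begin{example}
Starting from $z_1z_2$, we find that the node $z_1z_2+\cdots+z_{2m-1}z_{2m}$ is $(m-1)$-lc. Its vanishing cohomology is $\QQ(-m)$ with trivial monodromy, so $\sfm=m$ and it is not $m$-lc.
\end{example}

\subsection{Newton polyhedra}
Let $f=\sum a_mz^m\in\CC[z_1,\ldots,z_{n+1}]$ define a reduced divisor $X_0$ through $0$. Its Newton polyhedron $\NP$ is the convex hull of $\bigcup_{a_m\ne0}(m+\RR_{\ge0}^{n+1})$. Recall that $f$ is \emph{nondegenerate} if, for each compact face $\tau$ of $\NP$, the polynomial $f_\tau:=\sum_{m\in\tau}a_mz^m$ has no singular zero in $(\CC^*)^{n+1}$. Write $\underline1=(1,\ldots,1)$.

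\begin{prop}\label{p-newton}
If $f$ is nondegenerate and $\underline1\in(k+1)\NP$, then $f$ is $k$-lc at $0$.
\end{prop}

\begin{proof}
Put $B:=\{z_1\cdots z_{n+1}f=0\}$ and $\eta:=f^{-k-1}dz_1\wedge\cdots\wedge dz_{n+1}$.

\smallskip
\underline{Step 1}: \emph{Toric resolution}. A projective regular subdivision of the normal fan of $\NP$ gives $\pi\colon Y\to\CC^{n+1}$, which is an isomorphism over the torus. Let $E:=\pi^{-1}(B)_{\mathrm{red}}$. On the chart of a cone with generators $w_1,\ldots,w_{n+1}$, we have
\[
\pi^*z^m=\prod_iy_i^{\langle w_i,m\rangle},\qquad
\pi^*f=\tilde f\,\prod_iy_i^{b_i},\qquad
b_i:=\min_{m\in\NP}\langle w_i,m\rangle,
\]
with $\tilde f$ a polynomial. At a point of $\pi^{-1}(0)$, let $I$ index the coordinates $y_i$ that vanish. All entries of $\sum_{i\in I}w_i$ are positive, so the face $\tau$ of $\NP$ on which $\langle w_i,\cdot\rangle=b_i$ for all $i\in I$ is compact. Setting $y_i=0$ for $i\in I$ turns $\tilde f$ into $\pi^*f_\tau/\prod_i y_i^{b_i}$. By nondegeneracy, either $\tilde f$ is a unit at our point, or $\tilde f$ and $(y_i)_{i\in I}$ are part of a coordinate system there. Since $\pi$ is proper, this alternative holds at every point over some Zariski neighborhood $X$ of $0$. Replace $Y$ by $\pi^{-1}(X)$; then $E$ has simple normal crossings.

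\smallskip
\underline{Step 2}: \emph{Pole orders}. We have
\[
\pi^*\eta=\pm\,\frac{\prod_iy_i^{\langle w_i,\underline1\rangle-(k+1)b_i}}{\tilde f^{\,k+1}}\;
\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_{n+1}}{y_{n+1}},
\]
and the exponents in the numerator are nonnegative because $\underline1\in(k+1)\NP$. Where $\tilde f$ is a unit, this is a logarithmic form. Where $\tilde f$ is a coordinate, differentiating $(\tilde f\prod_{i\in I}y_i)^{-1}$ with respect to it $k$ times shows that $(\tilde f^{\,k+1}\prod_{i\in I}y_i)^{-1}\in F_k\co_Y(*E)$, by \ref{Hloc}. So $\pi^*\eta$ is a section of $K_Y\otimes F_k\co_Y(*E)$.

\smallskip
\underline{Step 3}: \emph{Descent}. Since $Y\setminus E\cong X\setminus B$, the direct image of the MHM $\co_Y(*E)$ is $\co_X(*B)$. By the definition of direct image, $K_X\otimes F_k\co_X(*B)$ is thus the image of $R^0\pi_*$ of a complex whose last term, in degree $0$, is
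\[
\textstyle\sum_{a+b=k}K_Y\otimes F_a\co_Y(*E)\otimes\pi^*F_b\cd_X.
\]
The section $\pi^*\eta\otimes1$ of this last term is automatically a cocycle. Its class is $\eta$, as one sees over $X\setminus B$. Hence $f^{-k-1}\in F_k\co_X(*B)$. Finally, the inclusion $\co_X(*X_0)\subset\co_X(*B)$ is a morphism of MHMs, so it is strict, and $f^{-k-1}\in F_k\co_X(*X_0)$.
\end{proof}

This proves (b) and completes the proof of Theorem~\ref{tA}.

\section{Application to phantom cohomology}\label{S4}

The generator in \eqref{e-line} also describes the next Hodge piece of $\Phi^{\un}$. This replaces the semistable reduction and the Hodge index theorem used in \cite[Prop.~4.7]{KL2}.

\begin{proof}[Proof of Theorem~\ref{tB}]
Keep the notation of \S\ref{S2}. Since $X_0$ is $0$-lc at every point, $g^{-1}$ is a section of $\cv^1M$. It defines a global section $s$ of $\gr^1_{\cv}(M/\co)$, the $\cd_X$-module underlying $\Psi^{\un}$. Its derivative $\partial_t(g^{-1})=g^{-2}$ lies in $\cv^0M$ and generates $F_1M$. So $\can(s)$ generates the $\co_X$-module $F_1\gr^0_{\cv}M=F_1\Phi^{\un}$. Now $\Phi^{\un}$ is supported at $x$ and $F_0\Phi^{\un}=0$. By \ref{HDR}, $K_X\otimes F_1\Phi^{\un}$ is therefore killed by the maximal ideal of $x$ and equals $F^nV_f^{\un}$; hence it is spanned by $\omega\otimes\can(s)$. On the other hand, $\omega\otimes s$ is a section over $\cx$ of the last term of the analytic de Rham complex of $\Psi^{\un}$, and so defines a class in $H^n_{\lm}$. Thus $F^nV_f^{\un}\subset\can(H^n_{\lm})$. By \ref{Hlim}, $H^{n+1}_{\pha}$ is the quotient of $V_f^{\un}$ by $\can((H^n_{\lm})^{\un})$. Strictness gives $F^nH^{n+1}_{\pha}=0$, and so $h^{1,n}=h^{n,1}=0$.
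\end{proof}

\end{document}
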